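\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,tikz}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{question}[conjecture]{Question}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{notation}[thm]{Notation}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Left orderability, Heegaard diagrams and foliations]{Left orderability, Heegaard diagrams and foliations of $3$-manifolds with sphere boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_0$ be the complement of an open ball in a closed orientable irreducible $3$-manifold $M$ with left orderable fundamental group. Zhao proved that $M_0$ has a Reebless foliation with a transverse $(\pi_1(M),\R)$ structure, all of whose leaves are met by one transverse simple closed curve of $M$.

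(a) We give a short proof. We take the part of a flat $\R$-bundle over a punctured Heegaard surface that lies between two step functions, and attach a horizontally foliated $2$-handle to each step.

(b) A variation of the construction also makes every closed transversal essential in $M$.
\end{abstract}

\maketitle

\section{Introduction}

In what follows, $3$-manifolds are connected and orientable, and foliations are co-oriented. As usual, the trivial group does not count as left orderable.

The background of this paper is a conjecture of Boyer--Gordon--Watson \cite{BGW} and Juh\'asz \cite{J}.

\begin{conjecture}[L-space conjecture]
For an irreducible rational homology $3$-sphere $M$, three conditions coincide: $M$ is not an L-space; $\pi_1(M)$ is left orderable; $M$ carries a taut foliation.
\end{conjecture}

The last two conditions hold for every closed irreducible $3$-manifold with $b_1>0$, by \cite{BRW} and \cite{Ga}. In Heegaard genus two, Li \cite{Li} proved that the second implies the third. The following notion links them directly.

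\begin{defn}
Let $\F$ be a foliation of a $3$-manifold $N$, and let $L$ be the leaf space of its lift to the universal cover. A \emph{transverse $(\pi_1(N),\R)$ structure} on $\F$ consists of a nontrivial action $\rho:\pi_1(N)\to \mathrm{Homeo}_+(\R)$ and an immersion $i_{des}:L\to\R$ with $i_{des}\circ g=\rho_g\circ i_{des}$ for all $g\in\pi_1(N)$.
\end{defn}

\begin{question}[Thurston, see {\cite[Question 8.1]{Cal}}]
Which closed irreducible $3$-manifolds with left orderable fundamental group have a taut foliation with such a structure?
\end{question}

Zhao showed that a foliation of this kind always exists outside a ball. We give a new proof of his theorem.

\begin{thm}[Zhao {\cite[Theorem 1.2]{Zh}}]\label{main}
Suppose that $M$ is a closed irreducible $3$-manifold with left orderable fundamental group. Let $B^3\subseteq M$ be a compact ball and put $M_0=M-Int(B^3)$. Then $M_0$ has a Reebless foliation $\F$, tangent to one part of $\partial M_0$ and transverse to the rest, with the following properties.

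(1) Some simple closed curve in $M$ is positively transverse to $\F$ and meets all of its leaves.

(2) $\F$ has a transverse $(\pi_1(M),\R)$ structure whose action on $\R$ is effective.

(3) The components along which leaves meet $\partial M_0$ transversely are circles.

Moreover, $\F$ is produced by an explicit process.
\end{thm}

Our process starts from a left-invariant order and a Heegaard diagram, and it does not use irreducibility.

Zhao's foliations have a further property, which is not part of his theorem \cite[Remark 1.3(c)]{Zh}. It can be obtained by our method too.

\begin{prop}\label{essential}
In Theorem \ref{main} one can also arrange that every positively transverse closed curve in $M$ which meets $M_0$ is essential.
\end{prop}

Theorems 1.5 and 1.8 of \cite{Zh} concern the output of Zhao's particular process, and we do not reprove them.

\subsection{Earlier work}

Zhao starts from a fundamental domain that is a ball in the universal cover. He modifies it until its boundary projects to a standard spine, and uses the order to make the spine a branched surface. He then glues foliated products over the sectors and checks that the gluings agree at the double points. Baik, Hensel and Wu \cite{BHW} gave a second construction, which takes as input a one-vertex triangulation with essential edges. The existence of such triangulations for infinite $\pi_1(M)$ is a separate theorem, due to Kalelkar, Schleimer and Segerman \cite{KSS}. Both constructions thus depend on a special cell structure. In both, as here, the leaves come from an equivariant height function.

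The idea of foliating a thickened Heegaard surface by means of the action on $\R$ is Rasmussen's \cite{Ra}. She extends over the handlebodies with singularities and, for suitable diagrams of genus two, cancels them. Li \cite[Section 3]{Li} uses the order to turn a Heegaard surface and its meridian disks into a branched surface. Apart from a puncture, the manifold we build is a fibered neighborhood of a branched surface of this type. A different construction of foliations from Heegaard diagrams, through sutured decompositions, appears in \cite{SZ}.

Our observation is that Theorem \ref{main} needs no cancellation or splitting, in any genus. The flat bundle is already foliated, so there are no double points to check. Puncturing the Heegaard surface leaves a single complementary ball, so no special spine or triangulation has to be found.

\subsection{Organization}
Section \ref{prelim} fixes conventions and recalls two standard lemmas. We construct the foliation in Section \ref{construct} and verify Theorem \ref{main} in Section \ref{verify}. Section \ref{variation} proves Proposition \ref{essential}, and it is not needed for Theorem \ref{main}.

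\section{Preliminaries}\label{prelim}

\subsection{Conventions}\label{conv}

Foliations are of class $C^0$. Their charts take values in $\R\times K$, where $K\subseteq\R^2$ is a union of one to four consecutive closed quadrants. The last coordinate is the \emph{height}, and its level sets are the plaques. Changes of charts act on the height locally by increasing homeomorphisms. The boundary therefore has a \emph{horizontal} part, tangent to the leaves, and a \emph{vertical} part, transverse to them.

An oriented closed curve in $M$ is \emph{positively transverse} to a foliation of $M_0$ if the height increases strictly along it in every chart, and it meets $\partial M_0$ only by crossing the interior of the horizontal boundary at finitely many points.

As in \cite{Zh}, an \emph{immersion} is a local homeomorphism from a possibly non-Hausdorff $1$-manifold. So that the leaf space is such a manifold, we form it from the interior of the foliated manifold. Remark \ref{naive} discusses this point.

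\begin{notation}
Let $p:\wt M\to M$ be the universal cover, with deck group $G=\pi_1(M)$ and identity element $e$. Fix a left-invariant order $<$ on $G$. For $A\subseteq M$ we write $\wt A=p^{-1}(A)$. Balls in $M$ are tame. Any two of them are ambient isotopic, so we may choose $B^3$.
\end{notation}

\subsection{The action of $G$ on $\R$}

The next lemma is a form of the dynamical realization of an order (compare \cite[Proposition 2.1]{Na} and \cite[Subsection 4.1]{Zh}).

\begin{lm}\label{action}
There is an action $\rho:G\to\mathrm{Homeo}_+(\R)$ such that $\rho_g(1)<\rho_h(0)$ whenever $g<h$. In particular, $g\mapsto\rho_g(0)$ is strictly increasing, and $\rho$ is effective.
\end{lm}

\begin{proof}
The lexicographic order on $G\times\mathbb{Q}$ is countable and dense and has no endpoints. By Cantor's theorem it is isomorphic to $\mathbb{Q}$, and we may send $(e,0)$ to $0$ and $(e,1)$ to $1$. Left multiplication on the first factor preserves the order, so it extends to an action on $\R$ by increasing homeomorphisms.
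\end{proof}

\subsection{Heegaard diagrams}\label{heegaard}

Write $M$ as a union of two handlebodies with common boundary $\Sigma$ of genus $n$ \cite[Chapter 2]{He}. In each handlebody take $n$ disjoint disks that cut it into a ball. Their boundaries form two curve systems $\alpha,\beta\subseteq\Sigma$, which we make transverse. Attaching $2$-handles to $\Sigma\times[0,1]$ along $\alpha\times\{0\}$ and $\beta\times\{1\}$ gives $M$ minus two open balls.

Let $S$ be $\Sigma$ minus a small open disk away from $\alpha\cup\beta$. The column over this disk joins the two balls into one, which we take as $B^3$. Thus
\begin{equation}\label{handles}
M_0=\bigl(S\times[0,1]\bigr)\cup\bigl(\text{$2$-handles along $\alpha\times\{0\}$ and $\beta\times\{1\}$}\bigr).
\end{equation}

The curves of $\alpha$, $\beta$ and $\partial S$ bound disks in $M$, so their lifts are circles, permuted freely by $G$. The connected surface $\Sigma-\alpha$ lies in a simply connected subset of $M$, namely its handlebody minus the disks. Hence the components of $\wt\Sigma-\wt\alpha$ are the distinct translates $gQ$, $g\in G$, of one component $Q$. Likewise, the components of $\wt\Sigma-\wt\beta$ are the distinct translates $gQ'$ of one component $Q'$.

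\begin{lm}\label{slide}
The diagram can be chosen so that the two sides of each circle of $\wt\alpha$ lie in different translates of $Q$, and similarly for $\wt\beta$ and $Q'$.
\end{lm}

\begin{proof}
The free basis of the handlebody group dual to the $\alpha$-disks maps to generators $x_1,\dots,x_n$ of $G$. A lift of the $i$-th curve lies between $gQ$ and $gx_iQ$ for some $g$, so we need every $x_i\ne e$. Since $G$ is nontrivial, some $x_j\neq e$. Whenever $x_i=e$, a handle slide replaces $x_i$ by $x_ix_j$ and leaves the other generators unchanged. Treat $\beta$ in the same way.
\end{proof}

We fix such a diagram.

\section{Constructing a foliation of $M_0$}\label{construct}

Let $G$ act on $\wt S\times\R$ by $g(x,t)=(gx,\rho_g(t))$. This action preserves the foliation by level sets of $t$. We cut out an invariant part of $\wt S\times\R$, attach $2$-handles, and identify the quotient with $M_0$.

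\subsection{Choosing a floor and a ceiling}

\begin{lm}\label{steps}
There are locally constant $G$-equivariant functions
$$a:\wt\Sigma-\wt\alpha\to\R,\qquad b:\wt\Sigma-\wt\beta\to\R$$
such that $a$ jumps across every circle of $\wt\alpha$, $b$ jumps across every circle of $\wt\beta$, and $a<b$ wherever both are defined.
\end{lm}

\begin{proof}
As $\Sigma-(\alpha\cup\beta)$ has finitely many components, $Q'$ meets $gQ$ for only finitely many $g$. Choose $c\in G$ larger than all of these, which is possible because $G$ has no largest element. Put $a=\rho_g(0)$ on $gQ$ and $b=\rho_{gc}(0)$ on $gQ'$. Both functions are equivariant, and they jump by Lemmas \ref{action} and \ref{slide}. The inequality $a<b$ holds on $Q'$ by the choice of $c$, and elsewhere by equivariance.
\end{proof}

At a crossing of $\wt\alpha$ and $\wt\beta$, each of the two nearby values of $a$ occurs together with each of the two nearby values of $b$. Consequently,
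\begin{equation}\label{apart}
\text{every point of $\wt\Sigma$ has a neighborhood on which }\max a<\min b.
\end{equation}

\subsection{Construction of the leaves}

\begin{construction}\label{build}
(a) For each component $R$ of $\wt S-(\wt\alpha\cup\wt\beta)$, take the \emph{block}
$$\overline R\times[a(R),b(R)]\subseteq\wt S\times\R .$$
The union of the blocks is bounded by the \emph{floor} (the graph of $a$), the \emph{ceiling} (the graph of $b$), annuli over $\partial\wt S$, and the \emph{walls} $\gamma\times[u,v]$. Here $\gamma$ is a circle of $\wt\alpha$ or $\wt\beta$, and $u<v$ are the values of $a$ or $b$, respectively, on its two sides. By \eqref{apart}, the floor and its walls are disjoint from the ceiling and its walls.

(b) The group $G$ permutes the walls freely. For each wall choose $w\in(u,v)$, equivariantly. Attach a \emph{lid}
$$D^2\times[w,v]\ \text{ if }\gamma\subseteq\wt\beta,\qquad D^2\times[u,w]\ \text{ if }\gamma\subseteq\wt\alpha,$$
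by identifying $\partial D^2$ with $\gamma$, again equivariantly, and keeping the second coordinate (Figure \ref{fig}). The lids are new pieces, not subsets of $\wt S\times\R$. An element $g$ carries lids to lids by $(z,t)\mapsto(z,\rho_g(t))$.

Let $\wt Y$ be the union of the blocks and lids, and let $f:\wt Y\to\R$ be the second coordinate. Then $G$ acts freely and properly on $\wt Y$, and
\begin{equation}\label{equiv}
f(gy)=\rho_g(f(y))\qquad(g\in G,\ y\in\wt Y).
\end{equation}
Put $Y=\wt Y/G$.
\end{construction}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\fill[gray!15] (-3,0)--(3,0)--(3,2.4)--(-2,2.4)--(-2,1.8)--(0,1.8)--(0,1.2)--(-3,1.2)--cycle;
\foreach \y in {0.3,0.6,0.9,1.2} \draw[gray] (-3,\y)--(3,\y);
\draw[gray] (0,1.5)--(3,1.5) (0,1.8)--(3,1.8) (-2,2.1)--(3,2.1);
\draw[thick] (-3,0)--(3,0) (-3,1.2)--(0,1.2)--(0,1.8)--(-2,1.8) (-2,2.4)--(3,2.4);
\draw[dotted,thick] (0,1.8)--(0,2.4);
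\draw[dashed,thick] (0,1.2)--(1.2,2.4);
\node[left] at (-2,2.1) {lid};
\node[above] at (1.8,2.4) {ceiling};
\node[below] at (1.8,0) {floor};
\node[below] at (0,0) {$\gamma$};
\node[right] at (3,1.2) {$u$};
\node[right] at (3,1.8) {$w$};
\node[right] at (3,2.4) {$v$};
\end{tikzpicture}
\caption{A cross-section of $\wt Y$ near a wall over $\gamma\subseteq\wt\beta$. The leaves are horizontal. The dashed line is the ramp used in Proposition \ref{identify}. For $\gamma\subseteq\wt\alpha$, turn the picture upside down.}\label{fig}
\end{figure}

\begin{lm}\label{foliation}
The level sets of $f$ define a foliation of $\wt Y$, which descends to a foliation $\F$ of $Y$. The vertical boundary of $Y$ consists of finitely many annuli, each foliated by circles.
\end{lm}

\begin{proof}
A neighborhood of a wall is the product of $\gamma$ with a neighborhood of the segment $[u,v]$ in Figure \ref{fig}. Over a collar of a circle of $\partial\wt S$, the space $\wt Y$ is the product of that circle with a rectangle. Elsewhere $\wt Y$ is locally $\R^3$ or a half-space with horizontal boundary. In all cases $f$ is the height, so we have foliation charts. They descend to $Y$ by \eqref{equiv}. The vertical boundary consists of the uncovered parts of the walls and the annulus over $\partial S$. Each of these is a circle times an interval of heights.
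\end{proof}

\subsection{Identifying $Y$ with $M_0$}

\begin{prop}\label{identify}
There is a homeomorphism $Y\to M_0$ that lifts to a $G$-equivariant homeomorphism $\wt Y\to\wt{M_0}$.
\end{prop}

\begin{proof}
We replace the steps by ramps. Take one circle $\gamma$ from each orbit in $\wt\beta$, and a thin collar of $\gamma$ on the side where $b=v$. On this collar replace $b$ by the function that rises linearly from $u$ on $\gamma$ to $v$ on the other boundary circle. Transporting by $G$ gives a continuous equivariant function $b'\le b$. In the same way, collars on the sides where $a=u$ give a continuous equivariant function $a'\ge a$. By \eqref{apart} and the compactness of $S$, we have $a'<b'$ if the collars are thin enough.

Let
$$W=\{(x,t)\in\wt S\times\R : a'(x)\le t\le b'(x)\}/G .$$
This is a bundle of oriented closed intervals over $S$. Averaging local fiber coordinates by a partition of unity identifies it with $S\times[0,1]$.

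The rest of $Y$ has one piece for each curve of $\alpha$ or $\beta$. The piece consists of a lid and of the wedge between the step and its ramp. The wedge is a circle times a triangle, and the lid is attached to it along a longitudinal annulus, so the piece is a $3$-ball. It meets $W$ exactly in the ramp, which is an annulus in $S\times\{0\}$ or $S\times\{1\}$ parallel to the curve. Hence the pieces are the $2$-handles of \eqref{handles}, and $Y\cong M_0$.

The identification $W\cong S\times[0,1]$ respects the projections to $S$, so it lifts equivariantly. The lift extends over the $2$-handles, because these are simply connected and are attached along connected sets.
\end{proof}

From now on we identify $Y$ with $M_0$. Then $\wt Y=\wt{M_0}$ is its universal cover, being $\wt M$ minus disjoint open balls.

\section{The proof of Theorem \ref{main}}\label{verify}

We show that the foliation $\F$ of Lemma \ref{foliation} has all the required properties.

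\begin{proof}[The proof of (1)]
There are finitely many orbits of blocks and lids. In one member of each orbit, take the vertical segment over an interior point of the base, oriented upwards. The segment meets every horizontal slice of its block or lid, and these slices are connected. So the segments project to disjoint positive transversals $\tau_1,\dots,\tau_m$ in $M_0$ which together meet every leaf. Their endpoints lie in the interior of the horizontal boundary. Join the top of $\tau_i$ to the bottom of $\tau_{i+1}$, with indices modulo $m$, by disjoint arcs properly embedded in $B^3$. The resulting simple closed curve $\tau$ is as required.
\end{proof}

\begin{proof}[The proof that $\F$ is Reebless]
The curve $\tau$ crosses any closed leaf at least once, and always in the same direction. Such a leaf cannot separate $M$. In particular, no torus leaf bounds a solid torus.
\end{proof}

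\begin{proof}[The proof of (2)]
Since $f$ is constant on leaves, it induces a continuous map $i_{des}:L\to\R$. By \eqref{equiv} we have $i_{des}\circ g=\rho_g\circ i_{des}$, and $\rho$ is effective by Lemma \ref{action}. Let $U$ be an open product chart in the interior of $\wt Y$, and let $\sigma$ be a vertical segment of $U$ meeting all its plaques. The saturation of $U$ is open, so the image of $\sigma$ in $L$ is open. As $f$ maps $\sigma$ homeomorphically onto an open interval, $i_{des}$ maps this image homeomorphically onto the same interval. Such images cover $L$, so $i_{des}$ is an immersion.
\end{proof}

\begin{proof}[The proof of (3)]
By Lemma \ref{foliation}, a leaf meets each vertical annulus in a union of level circles. By \eqref{equiv} there are only countably many of these circles, so each is a component of the intersection.
\end{proof}

The process promised in the theorem is Construction \ref{build}. This completes the proof of Theorem \ref{main}.

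\begin{remark}\label{naive}
One could also form a leaf space from all of $\wt{M_0}$, letting leaves run across the horizontal boundary. This space need not be a $1$-manifold. If a horizontal boundary component has several boundary circles, the nearby leaves that end at these circles may be distinct. The fibered neighborhoods of \cite{Zh} have the same feature, which explains the convention of Subsection \ref{conv}. On this space too, $f$ induces a continuous equivariant map to $\R$ that embeds every transversal, just as the height function of \cite[Subsection 4.2]{Zh} does.
\end{remark}

\section{Making closed transversals essential}\label{variation}

To prove Proposition \ref{essential}, we join the two complementary balls by a horizontal tube instead of a vertical one. The choice of heights below is Zhao's \cite[Subsection 4.1]{Zh}, and the use of a least label follows \cite[Section 3]{Li}. Write $J_g=\rho_g([0,1])$. By Lemma \ref{action}, $J_g$ lies strictly below $J_h$ when $g<h$.

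\begin{proof}[The proof of Proposition \ref{essential}]
\emph{Step 1: the heights.}
By Lemma \ref{slide}, there is $k>e$ such that $kQ$ is adjacent to $Q$. Let $T$ be the finite set of $g$ for which $gQ'$ meets $Q$. Replacing $Q'$ by $c^{-1}Q'$ replaces $T$ by $Tc$. Taking $c=\max\{g^{-1}k: g\in T\}$, we may therefore assume that $\min T=k$. Put
$$a=\max J_g\ \text{ on } gQ,\qquad b=\min J_g\ \text{ on } gQ'.$$
On $Q$ we have $a=\max J_e<\min J_k\le b$, so $a$ and $b$ satisfy Lemma \ref{steps}.

Carry out Section \ref{construct} with $\Sigma$ in place of $S$, so that $Y$ is $M$ minus two open balls. At a wall between the translates labeled $g<h$, let the lid occupy the heights $[\max J_g,\min J_h]$. The uncovered part of the wall then has heights $J_g$ over $\wt\beta$, and $J_h$ over $\wt\alpha$. Give the label $g$ to the boundary sphere containing the floor over $gQ$, and to the one containing the ceiling over $gQ'$. The choice of lids gives the following property.

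$(*)$ On a sphere labeled $g$, the vertical annuli have heights $J_g$. A horizontal piece has height $\min J_g$ if $\wt Y$ lies below it, and $\max J_g$ if $\wt Y$ lies above it.

\emph{Step 2: the tube.}
Choose $y\notin\wt\beta$ on a circle of $\wt\alpha$ between $Q$ and $kQ$. The translate $gQ'$ containing $y$ meets $kQ$, so $k^{-1}g\in T$ and $g\ge k^2>k$. Since $Q$ is connected and meets $kQ'$, there is an embedded arc that runs from $y$ through $Q$ and stops at its first point $z$ in the closure of $kQ'$. Every translate of $Q'$ that it passes through has label greater than $k$.

Thicken the arc to a narrow band $\Delta$ with its ends on $\wt\alpha$ and $\wt\beta$. The tube $\Delta\times J_k$ lies strictly between the floor and the ceiling, except at its two ends. These ends cross the uncovered walls at $y$ and $z$ from bottom to top. The translates of the tube are disjoint, because the intervals $J_{gk}$ are.

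Drilling out these tubes joins the two balls by a $1$-handle, so $Y$ becomes $M_0$. Two vertical annuli are band-summed into one, which is again foliated by circles. Property $(*)$ persists, since the tube joins two spheres labeled $k$. Put $\Delta$ in general position, and cut the blocks along the sides of its translates. Then the drilled manifold is again a union of finitely many orbits of blocks and lids, with tops and bottoms in the horizontal boundary. So Section \ref{verify} applies unchanged.

\emph{Step 3: transversals.}
Lift a positively transverse closed curve that meets $M_0$ to $\wt M$, starting at a point of $\wt{M_0}$. The height $f$ increases strictly while the lift is in $\wt{M_0}$. By $(*)$, whenever the lift enters a complementary ball labeled $g$, it enters at height $\min J_g$ and leaves at the greater height $\max J_g$. Hence the lift does not close up, and the curve is essential.
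\end{proof}

\end{document}
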